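\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\new}{\operatorname{new}}

\title{The spectrum of random $k$-lifts, by counting repeated steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oliveira showed that, with high probability, the new adjacency eigenvalues of a random $k$-lift of an $n$-vertex graph are $O(\sqrt{\Delta\ln(nk)})$ and the new Laplacian eigenvalues are within $O(\sqrt{\ln(nk)/d})$ of $1$. Here $\Delta$ and $d$ are the largest and smallest degrees. We give a self-contained proof of about one page, under the same hypotheses and with the constant $16$ reduced to $5$.

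No matrix inequality is used. Only those closed walks in the base graph that traverse no edge exactly once contribute to the moments of the new eigenvalues. At least half of the steps of such a walk repeat an edge, and a random walk is unlikely to do this.
\end{abstract}

\section{Introduction}

Fix a finite simple graph $G=(V,E)$ with $n$ vertices and an integer $k\geq 2$. For each edge $vw\in E$, choose a perfect matching $\sM_{vw}$ between the \emph{fibres} $\{v\}\times[k]$ and $\{w\}\times[k]$. The union of these matchings is a graph $G^{(k)}$ on $V\times[k]$, called a \emph{$k$-lift} of $G$. We call the lift \emph{random} if the matchings are independent and
\begin{equation}\label{eq:hyp}
\Prob\big(\{(v,\ell),(w,r)\}\in\sM_{vw}\big)=\frac1k
\qquad (vw\in E,\ \ell,r\in[k]).
\end{equation}
The matchings need not be uniform or identically distributed.

Let $A,\sL$ be the adjacency matrix and normalized Laplacian of $G$, and let $A^{(k)},\sL^{(k)}$ be those of the lift. The lift inherits all the eigenvalues of $G$, with multiplicity. The remaining ones form the multisets $\new(A^{(k)})$ and $\new(\sL^{(k)})$.

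New eigenvalues have been studied in depth for fixed $G$ and large $k$ \cite{Friedman,LinialPuder,BordenaveCollins}, and for $k=2$ and large $G$ \cite{BiluLinial}. Oliveira \cite{Oliveira} obtained a bound that holds for all $G$ and $k$. The following is his main theorem, with $5$ in place of his constant $16$.

\begin{theorem}\label{thm:main}
Let $G^{(k)}$ be a random $k$-lift of a graph with $n$ vertices, minimum degree $d$ and maximum degree $\Delta$. For every $\delta\in(0,1)$,
\[
\Prob\Big(\max_{\eta\in\new(A^{(k)})}|\eta|\leq 5\sqrt{\Delta\ln(2nk/\delta)}\Big)\geq 1-\delta
\]
and
\[
\Prob\bigg(\max_{\beta\in\new(\sL^{(k)})}|1-\beta|\leq 5\sqrt{\frac{\ln(2nk/\delta)}{d}}\bigg)\geq 1-\delta .
\]
\end{theorem}

His comparison of direct and iterated lifts improves in the same way.

\begin{corollary}\label{cor:close}
Let $G^{(k)}$ and $\tilde G^{(k)}$ be random $k$-lifts of $G$, defined on one probability space. Each of the bounds
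\[
\|A^{(k)}-\tilde A^{(k)}\|\leq 10\sqrt{\Delta\ln(4nk/\delta)},\qquad
\|\sL^{(k)}-\tilde\sL^{(k)}\|\leq 10\sqrt{\frac{\ln(4nk/\delta)}{d}}
\]
holds with probability at least $1-\delta$. In particular, $\tilde G^{(k)}$ may be obtained by taking uniform $k_1$-, \dots, $k_s$-lifts in succession, where $k=k_1\cdots k_s$.
\end{corollary}

We know of two earlier routes to bounds of this kind. Oliveira's route is to write the lift as a sum of independent matrices, compute a matrix variance, and apply a matrix concentration inequality \cite{OliveiraFreedman}. The difficulty then lies in that inequality. Its standard proofs use the Golden--Thompson inequality or Lieb's concavity theorem \cite{OliveiraFreedman,TroppUser}. A more elementary substitute combines symmetrization with the noncommutative Khintchine inequality \cite{TroppElementary}, and the latter must in turn be proved, by a trace inequality or by the operator methods of \cite{Fock}.

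The second route is that of Bandeira and Ding \cite{BandeiraDing}, who obtain the sharper order $\sqrt\Delta+\sqrt{\ln(nk)}$. They expand a trace over closed walks, sort the walks by shape, and compare with an auxiliary Wigner matrix as in \cite{BandeiraVanHandel}. They then import a moment bound for that matrix from \cite{LvHY}, which rests on a Wigner norm estimate and Talagrand's concentration inequality.

The proof given here needs only a union bound and Markov's inequality. It involves no matrix norms, symmetrization, shapes or comparison model, and one computation covers both halves of the theorem.

Both of its ingredients have precedents. Writing the moments of the new eigenvalues in terms of fixed points of products of permutations is standard \cite{BroderShamir,Friedman,LinialPuder}, and the sum over walks that we reach is the one reached in \cite{BandeiraDing}. We bound that sum by separating new steps from old ones, with weights normalized by the degrees. This is the counting device that Hsieh, Kothari and Mohanty \cite[Section~2]{HKM} used for the hypergraph Moore bound. Our contribution is the observation that these two ingredients alone give Oliveira's theorem in full.

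Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:lifts} reduces the problem to a sum over walks, and Section~\ref{sec:main} bounds the sum and proves the results above. Section~\ref{sec:ext}, which is not needed for Theorem~\ref{thm:main}, recovers the order $\sqrt\Delta+\sqrt{\ln(nk)}$ by a finer count.

\section{Preliminaries}\label{sec:prelim}

We assume $\Delta\geq1$, and also $d\geq1$ when discussing Laplacians; otherwise there is nothing to prove. With $D$ the diagonal matrix of degrees, $\sL=I-D^{-1/2}AD^{-1/2}$.

A \emph{weighting} of $G$ is a nonnegative $V\times V$ matrix $Q$, not necessarily symmetric, such that $Q(v,w)=0$ unless $vw\in E$. The \emph{weight} of a walk $\gamma=(v_0,\dots,v_t)$ in $G$ is
\[
Q(\gamma)=Q(v_0,v_1)\cdots Q(v_{t-1},v_t).
\]
A step of a walk is a \emph{repeat} if an earlier step used the same edge. For an integer $p\geq 1$, let $\sW_p$ be the set of closed walks $(v_0,\dots,v_{2p}=v_0)$ that traverse no edge exactly once. In both definitions the direction of traversal is ignored.

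\section{Lifts of graphs}\label{sec:lifts}

For $vw\in E$, let $P_{vw}$ be the $k\times k$ permutation matrix whose $(\ell,r)$ entry is $1$ when $(v,\ell)$ is matched to $(w,r)$. Thus $P_{wv}=P_{vw}^{\mathsf T}$. Let $\Pi$ be the $k\times k$ matrix with every entry $1/k$. Condition \eqref{eq:hyp} says that $\Ex P_{vw}=\Pi$. Also $P\Pi=\Pi P=\Pi$ for every permutation matrix $P$.

The \emph{lift} $Q^{(k)}$ of a weighting $Q$ is the block matrix with blocks $Q(v,w)P_{vw}$. It preserves the space $H$ of functions that are constant on each fibre, and acts on $H$ as $Q$. So the spectrum of $Q^{(k)}$ consists of that of $Q$ together with a multiset $\new(Q^{(k)})$.

\begin{proposition}\label{prop:trace}
For a random $k$-lift, any weighting $Q$ and any integer $p\geq1$,
\[
\Ex\sum_{\eta\in\new(Q^{(k)})}\eta^{2p}\;\leq\; k\sum_{\gamma\in\sW_p}Q(\gamma).
\]
\end{proposition}

\begin{proof}
Expanding traces over the closed walks $\gamma=(v_0,\dots,v_{2p})$ in $G$ gives
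\[
\sum_{\eta\in\new(Q^{(k)})}\eta^{2p}
=\tr\big[(Q^{(k)})^{2p}\big]-\tr\big[Q^{2p}\big]
=\sum_\gamma Q(\gamma)\,\big(\tr[P_{v_0v_1}\cdots P_{v_{2p-1}v_{2p}}]-1\big).
\]
If $\gamma$ traverses some edge exactly once, the corresponding factor is independent of the other factors. Averaging over it turns it into $\Pi$, which absorbs all the others. Since $\tr\Pi=1$, this walk contributes zero in expectation. Every other walk lies in $\sW_p$ and contributes at most $kQ(\gamma)$, because a $k\times k$ permutation matrix has trace at most $k$.
\end{proof}

\section{Main proofs}\label{sec:main}

\subsection{Proof of the main theorem}

Think of $Q$ as the transition matrix of a random walk that may be killed at each step. If every transition probability is small, the walk seldom repeats an edge.

\begin{proposition}\label{prop:count}
If a weighting $Q$ has row sums at most $1$ and entries at most $q$, then
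\[
\sum_{\gamma\in\sW_p}Q(\gamma)\leq n\,(4pq)^p .
\]
\end{proposition}

\begin{proof}
A walk in $\sW_p$ uses at most $p$ distinct edges, so at least $p$ of its $2p$ steps are repeats.

Fix a vertex $v_0$ and a set $R\subset[2p]$ of size $p$. Let $m_t$ be the total weight of the $t$-step walks from $v_0$ that use at most $p$ distinct edges and make a repeat at every time in $R\cap[t]$. Then $m_0=1$, and each walk counted in $m_t$ extends a walk counted in $m_{t-1}$. The row sum condition gives $m_t\leq m_{t-1}$. If $t\in R$, the last step must follow one of at most $p$ edges already used, so $m_t\leq pq\,m_{t-1}$. Hence $m_{2p}\leq(pq)^p$. Now sum over the $n\binom{2p}{p}\leq n4^p$ choices of $v_0$ and $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be as in Proposition~\ref{prop:count}, and suppose that $Q^{(k)}$ has real eigenvalues, so that every $\eta^{2p}$ is nonnegative. By Markov's inequality and the two propositions,
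\[
\Prob\Big(\max_{\eta\in\new(Q^{(k)})}|\eta|>\sqrt{4epq}\Big)
\leq\frac{nk\,(4pq)^p}{(4epq)^p}=nk\,e^{-p}.
\]
Take $p=\lceil\ln(nk/\delta)\rceil\leq2\ln(2nk/\delta)$. Since $8e<25$, with probability at least $1-\delta$ we have
\begin{equation}\label{eq:general}
\max_{\eta\in\new(Q^{(k)})}|\eta|\leq5\sqrt{q\ln(2nk/\delta)}.
\end{equation}

For the adjacency matrix, take $Q=A/\Delta$ and $q=1/\Delta$. Then $Q^{(k)}=A^{(k)}/\Delta$ is symmetric, and multiplying \eqref{eq:general} by $\Delta$ gives the first bound.

For the Laplacian, take $Q=D^{-1}A$ and $q=1/d$. This $Q$ is similar to $I-\sL$. Lifting preserves degrees, so $Q^{(k)}$ is likewise similar to the symmetric matrix $I-\sL^{(k)}$. Its eigenvalues are therefore real, and the new ones are the numbers $1-\beta$ with $\beta\in\new(\sL^{(k)})$. Thus \eqref{eq:general} is the second bound.
\end{proof}

\subsection{Proof of the corollary}

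\begin{proof}[Proof of Corollary~\ref{cor:close}]
We argue as in \cite{Oliveira}. The symmetric matrices $A^{(k)}$ and $\tilde A^{(k)}$ preserve $H$ and agree on it. Both therefore preserve $H^\perp$, where their eigenvalues are the new ones. Apply Theorem~\ref{thm:main} to each with $\delta/2$, and use the triangle inequality on $H^\perp$. The same reasoning applies to $I-\sL^{(k)}$ and $I-\tilde\sL^{(k)}$.

In an iterated lift, identify each fibre with $[k_1]\times\dots\times[k_s]$. The matchings above distinct edges of $G$ are built from independent choices. Two given vertices in adjacent fibres are matched with probability $\prod_i k_i^{-1}=1/k$. So \eqref{eq:hyp} holds.
\end{proof}

\section{Extensions and open questions}\label{sec:ext}

\noindent\emph{An additive logarithm.} Oliveira asked whether the factor $\sqrt{\ln(nk)}$ can be removed when the degrees are large enough. Bandeira and Ding \cite{BandeiraDing} showed that it can be once $\Delta$ is at least of order $\ln(nk)$. Replacing Proposition~\ref{prop:count} by a finer count gives their bound in tail form, with explicit constants and without a Wigner comparison.

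\begin{theorem}\label{thm:sharp}
In the setting of Theorem~\ref{thm:main}, let $\epsilon>0$ and $p=\big\lceil\frac{\ln(nk/\delta)}{2\ln(1+\epsilon)}\big\rceil$. Each of the following holds with probability at least $1-\delta$:
\begin{align*}
\max_{\eta\in\new(A^{(k)})}|\eta|&\leq(1+\epsilon)\big(2\sqrt\Delta+3\sqrt{2p}\big),\\
\max_{\beta\in\new(\sL^{(k)})}|1-\beta|&\leq(1+\epsilon)\Big(\frac2{\sqrt d}+\frac{3\sqrt{2p}}d\Big).
\end{align*}
\end{theorem}

The proof lets the walk carry a set of edges as its memory, as Schmidhuber and Hastings do in \cite{SH}. Their memory records parities, while ours records the edges that have been used and will be used again. Splitting the resulting operator into raising and lowering parts, and estimating the product of the two, follows the method of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{Fock}.

\begin{proof}
Let $Q$ be a symmetric weighting with entries at most $b$ and with $\sum_wQ(v,w)^2\leq\sigma^2$ for all $v$. We claim that
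\begin{equation}\label{eq:fine}
\sum_{\gamma\in\sW_p}Q(\gamma)\leq n\big(2\sigma+3b\sqrt{2p}\big)^{2p}.
\end{equation}
Given this, Proposition~\ref{prop:trace} and Markov's inequality show that a new eigenvalue of $Q^{(k)}$ exceeds $(1+\epsilon)(2\sigma+3b\sqrt{2p})$ in modulus with probability at most $nk(1+\epsilon)^{-2p}\leq\delta$. The theorem follows by taking $Q=A$ with $\sigma^2=\Delta$ and $b=1$, and then $Q=I-\sL$ with $\sigma^2=b=1/d$.

To prove \eqref{eq:fine}, consider the pairs $(v,S)$ with $v\in V$, $S\subset E$ and $|S|\leq p$. Define matrices $U$ and $N$ indexed by these pairs as follows. For $vw\in E$, put
\begin{align*}
U\big((v,S),(w,S\cup\{vw\})\big)&=Q(v,w)&&\text{if }vw\notin S\text{ and }|S|<p,\\
N\big((v,S),(w,S)\big)&=Q(v,w)&&\text{if }vw\in S.
\end{align*}
All other entries are zero. Let $M=U+U^{\mathsf T}+N$.

For $\gamma\in\sW_p$, let $S_t$ be the set of edges used both in the first $t$ steps and in the last $2p-t$ steps. Then $S_0=S_{2p}=\emptyset$ and $|S_t|\leq p$. An edge enters this set at its first traversal, leaves at its last, and belongs to the set in between. Hence $(v_t,S_t)_{t=0}^{2p}$ is a closed walk of $M$-weight $Q(\gamma)$, and it determines $\gamma$. Since $M$ has nonnegative entries,
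\[
\sum_{\gamma\in\sW_p}Q(\gamma)\leq\sum_{v}M^{2p}\big((v,\emptyset),(v,\emptyset)\big)\leq n\big(2\|U\|+\|N\|\big)^{2p}.
\]

The matrix $N$ is block diagonal, with one block for each $S$. Each block has at most $2p$ nonzero entries, so $\|N\|\leq b\sqrt{2p}$.

The row sum of $UU^{\mathsf T}$ at $(v,S)$ is at most the sum of $Q(v,w)Q(w,u)$ over the pairs $(w,u)$ with $wu\in S\cup\{vw\}$. The terms with $u=v$ total at most $\sigma^2$. Every other term has $wu\in S$, so there are at most $2p$ of them, each at most $b^2$. The norm of a symmetric nonnegative matrix is at most its largest row sum. Thus $\|U\|^2\leq\sigma^2+2pb^2$, so $\|U\|\leq\sigma+b\sqrt{2p}$, and \eqref{eq:fine} follows.
\end{proof}

\noindent\emph{The dependence on $k$.} Under \eqref{eq:hyp} alone, the bounds must depend on $k$, because large abelian lifts do not expand (see \cite{ACKM}). Let $G$ be $\Delta$-regular and take $k=2^s$ with $s>|E|$. Above each edge $e$, match $x$ to $x+a_e$, where the $a_e$ are independent and uniform in $\mathbb F_2^s$. Some nontrivial character $\chi$ equals $1$ on every $a_e$, and then $(v,x)\mapsto\chi(x)$ is an eigenvector with new eigenvalue $\Delta$.

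For uniform matchings one can ask whether $\ln(nk)$ may be replaced by $\ln n$; compare \cite{BordenaveCollins} and the closing remarks of \cite{BandeiraDing}. Our argument does not address this, since it bounds the trace of a permutation matrix simply by $k$.

\end{document}
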